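# Identification and Estimation of Nonlinear Bi-Directional MR with No Valid Instruments

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Mendelian randomization (MR) for traits that affect one another when possibly no genetic variant is a valid instrument. The traits follow a nonlinear stochastic feedback system, and each individual is measured once, in steady state. Every variant may act directly on every trait, and an unmeasured confounder with an arbitrary distribution enters every equation. We show that one cross-section can still determine the whole system up to the unit of time, including the causal effects in all directions, the pleiotropic effects and the law of the confounder. For mechanisms that are linear outside a bounded region, we prove that identification holds if and only if the system is not a gradient system. All linear models fall in this exceptional class. For general bounded nonlinearities, identification is generic if and only if the underlying graph is connected. The argument yields linear moment equations and, for parametric mechanisms, a root-$n$ estimator. The results require continuous genetic scores or infinitely many variants. With finitely many variants, the identified set shrinks to the truth as their number grows.

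## 1 Introduction

Mendelian randomization (MR) uses genetic variants as instrumental variables (IVs) for the effect of one trait on another. Many traits, such as adiposity and glucose control, plausibly act on each other, so that neither is simply the exposure. A variant is a valid IV for $X\to Y$ under three conditions:

- **A1.** [*Relevance*] It affects $X$.
- **A2.** [*Exclusion*] It has no direct effect on $Y$.
- **A3.** [*Randomness*] It is independent of the unmeasured confounders.

Pleiotropy makes A2 doubtful for almost any variant, and three strategies have been used to weaken it. The first requires enough valid IVs: a majority (Kang et al., 2016), a plurality (Guo et al., 2018), or two (Silva and Shimizu, 2017). The second restricts how the direct effects are distributed across variants (Bowden et al., 2015). The third uses heteroscedasticity within restricted structural equations (Lewbel, 2012; Tchetgen Tchetgen et al., 2021; Zou et al., 2026).

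Work on bi-directional MR follows the same lines (Darrous et al., 2021; Li and Ye, 2022; Li et al., 2024). Our starting point is Xie et al. (2024). They study the linear model with two valid IVs per direction and a variance inequality that orients the effects, and they leave nonlinear mechanisms and dependent variants open. Mo and Zhao (2026) dispense with valid IVs in the linear model by assuming independent, non-Gaussian direct effects. Some such restriction is unavoidable in a static model, even a nonlinear one, because structural equations can be recombined without changing the data.

Feedback, however, takes place in time, and a cross-section records the fluctuations of a system as well as its equilibrium. Stationary diffusions have been studied as causal models for linear drifts (Varando and Hansen, 2020; Dettling et al., 2023; Recke and Hansen, 2026) and nonlinear ones (Lorch et al., 2024). Zweig et al. (2025) identify structured nonlinear drifts from known shifts in a small-noise limit. Schwank and Drton (2026) recover nonparametric mechanisms under graphical assumptions. Latent variables have been handled through instrumental conditions, for linear steady states (Vicente and Salehkaleybar, 2026) and for observed trajectories (Pennig et al., 2026). To our knowledge, no earlier result allows a nonparametric cyclic mechanism, unknown shifts of all equations and a confounder of arbitrary law together.

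This paper makes three contributions.

1. We give a necessary and sufficient condition for identification without A2, for any number of traits, when the mechanism is linear outside a bounded region (Theorem 1). No genericity or orientation assumption is needed.
2. For bounded nonlinearities, we give an observable rank condition and prove that it holds generically on every connected graph (Theorem 2).
3. We give an estimator that solves a single linear system, and prove its consistency (Theorem 3).

## 2 Model Definition and the Response Transform

### 2.1 Dynamic Bi-directional MR Models

Let $Z\in\mathbb R^d$, $d\ge2$, collect the traits. Within an individual with genotype $G$ and confounder $U$,
$$
dZ_t=\{b(Z_t)+\Gamma G+U\}\,dt+\sqrt{2D}\,dW_t,\qquad b(z)=-Mz+\varphi(z).\tag{1}
$$
We observe $G$ and one draw $Z$ from the stationary law given $(G,U)$. All of $M,D,\varphi,\Gamma$ and the law of $U$ are unknown. The vector $U$ represents persistent confounding, and the off-diagonal entries of $D$ represent transient confounding. Write $C_b^\infty$ for the smooth vector fields that are bounded together with all their derivatives.

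**Assumption 1 (Stable dynamics).** The eigenvalues of $M$ have positive real parts, $D$ is positive definite, and $\varphi\in C_b^\infty$. The variables $G$, $U$ and the Brownian motion $W$ are independent.

**Assumption 2 (Relevance).** One of the following holds.

(a) *Genetic scores.* The support of $G\in\mathbb R^g$ contains an open set, and $\Gamma$ has rank $d$.

(b) *Polygenic variants.* The variables $G_1,G_2,\dots$ are independent, standardized, uniformly bounded and finitely valued. The columns of $\Gamma$ satisfy $\sum_j|\Gamma_j|^2<\infty$, and every tail sum $\sum_{j>J}\Gamma_jG_j$ has support $\mathbb R^d$.

Case (b) holds, for example, when effects of size $1/j$ cycle through $d$ linearly independent directions. No entry of $\Gamma$ has to vanish, and $U$ needs no moments. If $d=2$, $\varphi=0$ and
$$M=\begin{pmatrix}1&-\beta_{Y\to X}\\-\beta_{X\to Y}&1\end{pmatrix},$$
then $Z=(X,Y)$ satisfies the simultaneous equations of Xie et al. (2024).

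Changing the unit of time, or moving a constant between $\varphi$ and $U$, does not alter the data. A *competitor* is any model satisfying Assumption 1 that gives the same law of $(G,Z)$; in case (b) its columns are also square summable. We mark its parameters with tildes.

**Definition 1.** The model is *identifiable* if every competitor satisfies
$$(\tilde M,\tilde D,\tilde\Gamma)=c\,(M,D,\Gamma),\qquad\tilde\varphi=c\varphi+a,\qquad\tilde U\overset{d}{=}cU-a$$
for some $c>0$ and $a\in\mathbb R^d$.

***Goal.*** We ask which models are identifiable. In such a model the data determine the causal graph, the valid IVs if there are any, and the steady state reached when any set of traits is held fixed, whenever that state exists.

### 2.2 The Response Transform

Define $\Sigma,N,\Pi,V$ by
$$M\Sigma+\Sigma M^\top=2D,\qquad N=\Sigma M^\top,\qquad\Pi=M^{-1}\Gamma,\qquad V=M^{-1}U.$$
An individual's drift is $M(\theta-z)+\varphi(z)$, where $\theta=\Pi G+V$. Let $\pi_\theta$ be the corresponding stationary density. For $s\in\mathbb C^d$, the *response transform* is
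$$u(z,s)=e^{-s\cdot\Sigma s/2}\int e^{s\cdot(\theta-z)}\pi_\theta(z)\,d\theta .$$
Dot products are bilinear, $\nabla$ acts on $z$, and $\mathcal D=\nabla+s$. If $\varphi=0$, then $u\equiv1$. Integrating the stationary Fokker–Planck equation against $e^{s\cdot\theta}$ gives
$$
\mathcal D\cdot D\,\mathcal Du-\mathcal D\cdot M\nabla_su+(\chi(s)-\varphi)\cdot\mathcal Du-(\operatorname{div}\varphi)\,u=0,\qquad\chi(s)=-M\Sigma s,\tag{2}
$$
or equivalently
$$
D:\nabla^2u+Ns\cdot\nabla u-\mathcal D\cdot(\varphi u)-\mathcal D\cdot M\nabla_su=0.\tag{3}
$$

**Proposition 1 (Removing the Confounder).** *Under Assumptions 1 and 2, every competitor has $\tilde\Pi=\Pi$. Moreover, $\tilde u(z,s)=r(s)u(z,s)$ for all $z$ and all $s$ near $0$, where $r$ is analytic and nonvanishing. Hence the true $u$ satisfies (2) near $s=0$ with the coefficients $\tilde D,\tilde M,\tilde\varphi$ and $\tilde\chi=-\tilde M(\tilde\Sigma s+\nabla\log r)$.*

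All proofs are in Appendix A.

## 3 Identifiability of the Dynamic MR Model

### 3.1 A Motivating Example

Suppose that $g=d$ and $\mathbb E|U|<\infty$.

**Observation 1.** Without process noise, the traits solve $b(Z)+\Gamma G+U=0$. Multiplying $(b,\Gamma,U)$ by an invertible matrix changes the causal effects and leaves the data unchanged. Exclusion restrictions serve to remove this ambiguity.

**Observation 2.** With process noise, take $w\in C_c^\infty$ and define the *pseudo-residual*
$$\mathcal{PR}_w(D,b,\Gamma,\eta)=D:\nabla^2w(Z)+\{b(Z)+\Gamma G+\eta\}\cdot\nabla w(Z).$$
By stationarity, it has mean zero given $(G,U)$ when $\eta=U$. This is the generator moment condition of Hansen and Scheinkman (1995), but it involves the unobserved $U$. However, $U$ acts as a translation of $G$ by $\Gamma^{-1}U$, and a translation multiplies a Fourier transform by a phase. Therefore
$$
\int e^{i\xi\cdot x}\,\mathbb E[\mathcal{PR}_w(D,b,\Gamma,\eta_\xi)\mid G=x]\,dx=0,\qquad
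\eta_\xi=\frac{\mathbb E[Ue^{-i\xi\cdot\Gamma^{-1}U}]}{\mathbb E[e^{-i\xi\cdot\Gamma^{-1}U}]},\tag{4}
$$
whenever the denominator is nonzero.

At each frequency, the confounder thus reduces to one unknown vector that is shared by all $w$. The equations are linear in every unknown. It remains to decide when their solution is unique up to scale.

### 3.2 Main Identification Results

**Definition 2.** The model is a *gradient system* if $\varphi=M\Sigma\nabla\Psi$ for some function $\Psi$.

Every linear model is a gradient system. These drifts have the constant-coefficient form studied by Ao (2004) and Ma et al. (2015), and for them the ambiguity of Observation 1 persists.

**Proposition 2 (Gradient Systems).** *If the model is a gradient system, then for every matrix $A$ near the identity there is a competitor with drift $A(b+\Gamma G+U)$.*

Our first main result is the converse.

**Theorem 1 (Identifiability without Valid IVs).** *Suppose that Assumptions 1 and 2 hold and that $\varphi$ has compact support. Then the model is identifiable if and only if it is not a gradient system.*

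The support may be arbitrarily large, so the hypothesis does not restrict a smooth mechanism on any given bounded range of trait values. Competitors need not have compact support.

**Example 1.** Let $\beta_{X\to Y}\beta_{Y\to X}<1$, let $\psi\in C_c^\infty(\mathbb R^2)$, and take
$$b(x,y)=\big(-x+\beta_{Y\to X}\,y,\;\;-y+\beta_{X\to Y}\,x+\psi(x,y)\big).$$
Suppose that $(0,\psi)=M\Sigma\nabla\Psi$. Then $\Psi$, and hence $\nabla\Psi$, is constant along one direction, and compact support forces $\psi=0$. So for *every* nonzero $\psi$, both linear effects, $\psi$ and all pleiotropic effects are identified. For $\psi=0$, neither linear effect is identified.

We turn to general bounded nonlinearities, such as saturating dose-response curves. For finite sets $\mathcal Z\subset\mathbb R^d$ and $\mathcal S\subset i\mathbb R^d$, consider the linear system
$$
\mathcal D\cdot D'\mathcal Du-\mathcal D\cdot M'\nabla_su+(\chi'(s)-\varphi'(z))\cdot\mathcal Du-\delta'(z)\,u=0,\qquad(z,s)\in\mathcal Z\times\mathcal S.\tag{5}
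$$
Its complex unknowns are a symmetric matrix $D'$, a matrix $M'$, and the values $\varphi'(z),\delta'(z),\chi'(s)$. It always has the $(d+1)$-dimensional space of solutions $(cD,\,cM,\,c\varphi+a,\,c\operatorname{div}\varphi,\,c\chi+a)$.

**Definition 3 (Rank Condition).** The pair $(\mathcal Z,\mathcal S)$ is *determining* if (5) has no other solutions. The *rank condition* holds if there are determining pairs $(\mathcal Z_m,\mathcal S_m)$ such that the $\mathcal Z_m$ increase to a dense set.

The nullity of (5) is unchanged when $u$ is multiplied by a nonvanishing function of $s$. So the rank condition is a property of the observed law.

**Proposition 3.** *Under Assumptions 1 and 2, the rank condition implies identifiability.*

Let $\mathcal G$ be a mixed graph on the traits, with cycles allowed. A model *respects* $\mathcal G$ if, for all $j\ne k$:

- $M_{kj}=0$ and $\partial_j\varphi_k=0$ unless $j\to k$;
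- $D_{jk}=0$ unless $j\leftrightarrow k$.

The graph restricts neither $U$ nor $\Gamma$, and competitors need not respect it. Let $\Phi_{\mathcal G}\subset C_b^\infty$ be the Fréchet space of fields that respect $\mathcal G$. It contains the field
$$\varphi^*_k(z)=\sum_{j:\;j=k\text{ or }j\to k}\cos(kz_j).$$

**Theorem 2 (Generic Identifiability).** *Suppose that Assumptions 1 and 2 hold. If $\mathcal G$ is connected, ignoring orientations, then for Lebesgue-almost every $(M,D)$ respecting $\mathcal G$ the rank condition holds*

1. *for a residual set of $\varphi\in\Phi_{\mathcal G}$, and*
2. *for almost every $\varphi$ in any finite-dimensional subspace of $\Phi_{\mathcal G}$ containing $\varphi^*$.*

*If $\mathcal G$ is disconnected, no model respecting it is identifiable.*

For two traits, Theorem 2 covers feedback and an effect in one direction only. It also covers no effect at all with correlated noise. The data distinguish these cases.

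## 4 The Estimation Algorithm

Suppose that $g=d$ and that $G$ has a known positive density $f$. Suppose also that $b$ lies in a known finite-dimensional space $\mathcal F$ of smooth fields containing no nonzero constant. Choose finitely many frequencies $\xi$ and test functions $w\in C_c^\infty$.

**Step I: Forming the moment equations.** From $n$ independent observations, indexed by $l$, compute
$$\frac1n\sum_{l=1}^n\frac{e^{i\xi\cdot G^{(l)}}}{f(G^{(l)})}\,\mathcal{PR}^{(l)}_w(D',b',\Gamma',\eta'_\xi)$$
for each pair $(\xi,w)$. These are linear forms in $(D',b',\Gamma',(\eta'_\xi)_\xi)$. Let $\hat B$ be their coefficient matrix.

**Step II: Estimating the causal effects.** Take a right singular vector of $\hat B$ with smallest singular value, and scale it so that $\operatorname{tr}D'=1$. Output the real part of $(D',b',\Gamma')$.

**Theorem 3 (Correctness).** *In this setting, suppose that Assumptions 1 and 2 and the rank condition hold, and that $\mathbb E|U|<\infty$. Then there are finite sets of test functions and of frequencies, with nonzero denominators in (4), for which $\mathbb E\hat B$ has a one-dimensional kernel. For any such sets, the output converges almost surely to $(D,b,\Gamma)/\operatorname{tr}D$. The error is $O_P(n^{-1/2})$ if*
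$$\int(1+|x|^2)\,\mathbb P(Z\in K\mid G=x)\,f(x)^{-1}dx<\infty,$$
*where $K$ is the union of the supports of the test functions.*

## 5 Discussion

Assumption 2(a) allows arbitrary dependence among the genetic scores, provided that their support has an interior point.

A real study genotypes finitely many discrete variants, and the remaining ones become part of $U$. We do not prove exact identification in that case, but the remaining ambiguity vanishes as more variants are typed.

**Proposition 4 (Finitely Many Variants).** *Suppose that Assumptions 1 and 2(b) hold and that the model is identifiable. For each $J$, take any model satisfying Assumption 1 that uses only $G_1,\dots,G_J$ and reproduces the law of $(G_1,\dots,G_J,Z)$. Suppose that its parameters $(M_J,D_J)$ stay in a compact set of admissible pairs, and that $\varphi_J$ stays bounded in $C_b^\infty$. Then every limit point of $(M_J,D_J,\varphi_J)$, under locally uniform convergence, has the form $(cM,cD,c\varphi+a)$.*

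Dropping A2 has a price. We assume stationarity, additive white noise, and additive, time-constant effects of $G$ and $U$, and we keep A3. Identification also becomes weak near gradient systems, and hence near linear ones. We have not studied finite-sample performance.

## 6 Conclusion

In a stochastic feedback system, one cross-section can identify all causal effects under arbitrary additive confounding, even when every instrument is invalid. Among mechanisms that are linear outside a bounded region, the only exceptions are the gradient systems, which include the usual linear model. Exact identification from finitely many discrete variants remains open, as does the case of confounders that vary slowly in time.

## References

- Ao, P. (2004). Potential in stochastic differential equations: novel construction. *J. Phys. A* 37.
- Bogachev, V. (1998). *Gaussian Measures*. AMS.
- Bowden, J., Davey Smith, G., Burgess, S. (2015). Mendelian randomization with invalid instruments. *Int. J. Epidemiol.* 44.
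- Darrous, L., Mounier, N., Kutalik, Z. (2021). Simultaneous estimation of bi-directional causal effects and heritable confounding from GWAS summary statistics. *Nat. Commun.* 12.
- Dettling, P., Homs, R., Améndola, C., Drton, M., Hansen, N. R. (2023). Identifiability in continuous Lyapunov models. *SIAM J. Matrix Anal. Appl.* 44.
- Enss, V., Weder, R. (1995). The geometrical approach to multidimensional inverse scattering. *J. Math. Phys.* 36.
- Ethier, S., Kurtz, T. (1986). *Markov Processes*. Wiley.
- Guo, Z., Kang, H., Cai, T., Small, D. (2018). Confidence intervals for causal effects with invalid instruments by using two-stage hard thresholding with voting. *JRSS B* 80.
- Hansen, L. P., Scheinkman, J. (1995). Back to the future: generating moment implications for continuous-time Markov processes. *Econometrica* 63.
- Kang, H., Zhang, A., Cai, T., Small, D. (2016). Instrumental variables estimation with some invalid instruments. *JASA* 111.
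- Khasminskii, R. (2012). *Stochastic Stability of Differential Equations*, 2nd ed. Springer.
- Lewbel, A. (2012). Using heteroscedasticity to identify and estimate mismeasured and endogenous regressor models. *JBES* 30.
- Li, S., Ye, T. (2022). A focusing framework for testing bi-directional causal effects with GWAS summary data. Preprint.
- Li, W., Duan, R., Li, S. (2024). Discovery and inference of possibly bi-directional causal relationships with invalid instrumental variables. arXiv:2407.11646.
- Lorch, L., Krause, A., Schölkopf, B. (2024). Causal modeling with stationary diffusions. *AISTATS*.
- Ma, Y.-A., Chen, T., Fox, E. (2015). A complete recipe for stochastic gradient MCMC. *NeurIPS*.
- Mo, L., Zhao, Q. (2026). Identification and inference of bi-directional causal effects in Mendelian randomization without instrument selection. arXiv:2611.18291.
- Pennig, L., Mogensen, S. W., Kilbertus, N. (2026). Instrumental variables in continuous-time stochastic processes. arXiv:2611.07674.
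- Recke, C. O., Hansen, N. R. (2026). Identifiability and estimation in continuous Lyapunov models. arXiv:2603.17142.
- Schwank, R., Drton, M. (2026). Non-parametric recovery of causal diffusion mechanisms from steady-state observations. arXiv:2606.30467.
- Sharafutdinov, V. (1994). *Integral Geometry of Tensor Fields*. VSP.
- Silva, R., Shimizu, S. (2017). Learning instrumental variables with structural and non-Gaussianity assumptions. *JMLR* 18.
- Tchetgen Tchetgen, E., Sun, B., Walter, S. (2021). The GENIUS approach to robust Mendelian randomization inference. *Statist. Sci.* 36.
- Varando, G., Hansen, N. R. (2020). Graphical continuous Lyapunov models. *UAI*.
- Vicente, A. L. G., Salehkaleybar, S. (2026). Identifiability from stationary covariance in linear SDEs with reciprocal interactions and latent variables. arXiv:2610.31310.
- Xie, F., Yao, Z., Xie, L., Zeng, Y., Geng, Z. (2024). Identification and estimation of the bi-directional MR with some invalid instruments. arXiv:2407.07933.
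- Zou, J., Li, W., Lin, W. (2026). Using heteroscedasticity for causal discovery under hidden confounding. arXiv:2610.21219.
- Zweig, A., Lin, Z., Azizi, E., Knowles, D. (2025). Towards identifiability of interventional stochastic differential equations. arXiv:2505.15987.

## A Proofs

### A.1 Regularity of the Stationary Law

Let $\gamma$ be the centered Gaussian density with covariance $\Sigma$. For $\psi\in C_b^\infty$, the diffusion with generator $L_\psi=D:\nabla^2+(\psi-My)\cdot\nabla$ is nondegenerate and has the Lyapunov function $y\cdot\Sigma^{-1}y$. It therefore has a unique stationary density $p_\psi$. Its semigroup satisfies $P_tw\to\int wp_\psi$ pointwise for bounded continuous $w$ (Khasminskii, 2012, Ch. 4). Note that
$$\pi_\theta(z)=p_{\varphi(\theta+\cdot)}(z-\theta).$$

**Lemma 1.** *Let $\mathcal B$ be bounded in $C_b^\infty$. The map $\psi\mapsto p_\psi/\gamma\in L^2(\gamma)$ is continuous on $\mathcal B$ under locally uniform convergence. For some $\delta>0$, it extends boundedly and holomorphically to complex fields within sup-distance $\delta$ of $\mathcal B$. On subsets of this neighborhood that are bounded in $C_b^\infty$,*
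$$|\partial^\alpha p_\psi(y)|\le C_\alpha(1+|y|)^{|\alpha|+d/2}\gamma(y)^{1/2}.\tag{6}$$

*Proof.* For $\rho\in H^1(\gamma)$ and $w\in C_b^2$, Gaussian integration by parts gives
$$\int\rho\,L_\psi w\,d\gamma=-\int\nabla\rho\cdot N\nabla w\,d\gamma+\int\rho\,\psi\cdot\nabla w\,d\gamma.$$
The symmetric part of $N$ is $D$. By the Poincaré inequality and Lax–Milgram, each field $v\in L^2(\gamma)$ therefore determines a mean-zero $Kv\in H^1(\gamma)$ with $\int\nabla Kv\cdot N\nabla w\,d\gamma=\int v\cdot\nabla w\,d\gamma$. The operator $K$ is compact into $L^2(\gamma)$, because the embedding $H^1(\gamma)\subset L^2(\gamma)$ is compact.

Let $\psi\in C_b^\infty$ be real and suppose that $\rho=c+K(\psi\rho)$. Then $\int\rho L_\psi w\,d\gamma=0$ for all $w\in C_b^2$. Apply this to $P_tw$ with $w\in C_c^\infty$, and let $t\to\infty$. We obtain $\rho\gamma=c\,p_\psi$. Taking $c=0$ shows that $I-K\psi$ is injective, hence invertible. Taking $c=1$ gives $p_\psi/\gamma=(I-K\psi)^{-1}1$.

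If $\psi_n\to\psi$ boundedly and pointwise, compactness of $K$ gives $K\psi_n\to K\psi$ in operator norm. This proves continuity. The closure of $\mathcal B$ under locally uniform convergence is compact, so the inverses are uniformly bounded. A Neumann series gives the extension.

Finally, apply interior elliptic estimates to the Fokker–Planck equation on the ball of radius $(1+|y|)^{-1}$ about $y$. After rescaling, its coefficients are bounded, and $\gamma$ varies on this ball by a bounded factor. This gives (6). ∎

Apply the lemma to the translates of $\varphi$. By (6) and dominated convergence:

- **(R1)** $u$ is smooth in $z$ and entire in $s$. Its derivatives are bounded in $z$, locally uniformly in $s$.
- **(R2)** The value of $u$, or of any derivative, at a point is real-analytic in $\varphi$ along finite-dimensional subspaces. It is also continuous under locally uniform convergence within bounded subsets of $C_b^\infty$.
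- **(R3)** If $\varphi$ vanishes at infinity, then $u\to1$ and its derivatives tend to $0$ as $|z|\to\infty$, for each $s$.

For (R3), apply (R2) to the fields $\varphi(z+\cdot)$.

### A.2 Proof of Proposition 1

Put $P(z\mid t)=\mathbb E\,\pi_{t+V}(z)$, so that $Z$ has density $P(\cdot\mid\Pi G)$ given $G$. By Lemma 1, the laws of $Z-t$ under $P(\cdot\mid t)$ form a tight family. Also
$$\pi_{\theta+h}(\theta+\cdot)=p_{\varphi(\theta+\cdot)+Mh}.$$
This extends holomorphically and boundedly to complex $h$ in a ball that does not depend on $\theta$. Hence $t\mapsto\int w\,dP(\cdot\mid t)$ is real-analytic for every bounded $w$.

*Case (a).* The identity $P(\cdot\mid\Pi x)=\tilde P(\cdot\mid\tilde\Pi x)$ holds on an open set of $x$, hence for all $x$. By tightness, $(\tilde\Pi-\Pi)x$ is bounded in $x$. So $\tilde\Pi=\Pi$, and $\tilde P=P$ because $\Pi$ is onto.

*Case (b).* By tightness, $\Delta(G)=(\tilde\Pi-\Pi)G$ is essentially bounded. Varying the first $J$ coordinates with the others fixed, for every $J$, shows that $\sum_j|\tilde\Pi_j-\Pi_j|<\infty$.

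Fix a genotype sequence $x$ and a point $t$. With positive probability, $G$ agrees with $x$ in its first $J$ places and $|\Pi G-t|<1/J$. Letting $J\to\infty$ gives $P(\cdot\mid t)=\tilde P(\cdot\mid t+\Delta(x))$. If $\Delta$ took two values, $\tilde P$ would be periodic in $t$, contradicting tightness. So again $\tilde\Pi=\Pi$ and $\tilde P=P$.

In both cases, Fubini's theorem gives
$$\int e^{i\xi\cdot(t-z)}P(z\mid t)\,dt=\mathbb E[e^{-i\xi\cdot V}]\;e^{-\xi\cdot\Sigma\xi/2}\,u(z,i\xi).\tag{7}$$
Near $\xi=0$, both characteristic functions are nonzero, so $\tilde u(z,i\xi)/u(z,i\xi)$ does not depend on $z$. Since $u(0,0)$ and $\tilde u(0,0)$ are positive, $r=\tilde u(0,\cdot)/u(0,\cdot)$ is analytic and nonvanishing near $0$. The identity $\tilde u=ru$ extends to complex $s$ near $0$. Substituting it into the competitor's version of (2) gives the last claim. ∎

**Remark.** To prove identifiability, it suffices to show that $(\tilde M,\tilde D,\tilde\varphi)=(cM,cD,c\varphi+a)$. Indeed, after normalizing to $c=1$ and $a=0$, we have $\tilde\Gamma=M\Pi=\Gamma$ and $\tilde u=u$. By (7), the characteristic functions of $V$ and $\tilde V$ then agree on the dense set where $u(0,i\xi)\ne0$.

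### A.3 Proof of Proposition 2

Put $\rho_\theta(z)=\pi_\theta(z)/\gamma(z-\theta)$ and $\ell(z)=\Sigma^{-1}(\theta-z)$. The Fokker–Planck equation becomes
$$D:\nabla^2\rho_\theta+(N\ell-\varphi)\cdot\nabla\rho_\theta-(\operatorname{div}\varphi+\varphi\cdot\ell)\rho_\theta=0.\tag{8}$$
If $\varphi=N^\top\nabla\Psi$, then $e^\Psi$ solves (8). Since $\Psi$ is Lipschitz, $\gamma(z-\theta)e^{\Psi(z)}$ is integrable, and it is proportional to $\pi_\theta(z)$.

For $A$ near $I$, let $\tilde D$ be the symmetric part of $AM\Sigma$. The model $(AM,\tilde D,A\varphi,A\Gamma,AU)$ satisfies Assumption 1 and has the same $\Sigma$, $\Psi$ and $\theta$. It therefore gives the same data. ∎

### A.4 A High-Frequency Limit

The next lemma is modeled on high-velocity inverse scattering (Enss and Weder, 1995). For $\varphi\in C_c^\infty$ and real $\omega\ne0$, set
$$H(z,\omega)=\int_0^\infty\omega\cdot\varphi(z+tN\omega)\,dt,\qquad T(z,\omega)=\int_{-\infty}^\infty\omega\cdot\varphi(z+tN\omega)\,dt .$$

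**Lemma 2.** *The function $u(z,s)$ is bounded for $z$ in a compact set and $s\in\mathbb R^d$. Moreover, $u(z,R\omega)\to e^{-H(z,\omega)}$ as $R\to\infty$.*

*Proof.* We have $u(z,s)=\mathbb E\,\rho_{z+\Sigma s+\Xi}(z)$, where $\Xi\sim\gamma$. It suffices to prove that
$$\rho_{\theta}(z)\to e^{-H(z_0,\omega_0)}\quad\text{when }\theta=z+R\Sigma\omega,\ \ R\to\infty,\ \ (z,\omega)\to(z_0,\omega_0),\ \ \omega_0\ne0.\tag{9}$$
Indeed, (9), (6) and compactness bound $\rho_\theta(z)$ uniformly in $\theta$, locally in $z$. Dominated convergence then applies.

*Representation.* Let $dY=N\ell(Y)\,dt+\sqrt{2D}\,dW$ with $Y_0=z$. Explicitly,
$$Y_t=z+R\Sigma(I-e^{-tM^\top})\omega+O_t,$$
where $O$ is a centered Ornstein–Uhlenbeck process started at $0$, whose covariance increases to $\Sigma$. Define
$$\Lambda_t=\exp\Big(-\int_0^t(\operatorname{div}\varphi+\varphi\cdot\ell)(Y_r)\,dr\Big)\,\mathcal E_t,$$
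where $\mathcal E$ is the stochastic exponential of $-\int(2D)^{-1/2}\varphi(Y)\cdot dW$.

By (8) and Itô's formula, $\Lambda_t\rho_\theta(Y_t)$ is a local martingale. On a finite interval, $\sup\Lambda_t$ has all moments. By (6), $\rho_\theta(y)$ is at most a polynomial times $\exp\{(y-\theta)\cdot\Sigma^{-1}(y-\theta)/4\}$. Gaussian concentration for suprema (Bogachev, 1998) then gives $\sup\rho_\theta(Y_t)\in L^{3/2}$. So the process is a martingale, and with $t_R=\sqrt R$,
$$\rho_\theta(z)=\mathbb E[\Lambda_{t_R}\rho_\theta(Y_{t_R})].$$

*The terminal factor.* The Gaussian vector $Y_{t_R}-\theta$ has mean tending to $0$ and covariance tending to $\Sigma$. Its density relative to $\gamma$ is therefore eventually bounded in $L^4(\gamma)$. Since $\varphi(\theta+\cdot)\to0$ locally uniformly, Lemma 1 gives $\rho_\theta(\theta+\cdot)\to1$ in $L^2(\gamma)$. By Hölder's inequality, $\rho_\theta(Y_{t_R})\to1$ in $L^{3/2}$.

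*The weight.* Let $\tau$ be the last time in $[0,t_R]$ at which $Y\in\operatorname{supp}\varphi$, with $\tau=0$ if there is none. The matrix $I-e^{-tM^\top}$ is invertible for $t>0$, is asymptotic to $tM^\top$ at $0$, and tends to $I$. Hence
$$|R\Sigma(I-e^{-tM^\top})\omega|\ge cR\min(t,1).$$
For a large constant $C_0$, a visit to the support at a time $t\ge C_0/R$ thus requires $|O_t|\ge cR\min(t,1)/2$. Gaussian maximal inequalities on dyadic intervals and on unit intervals give, with new constants,
$$\mathbb P(\tau>t)\le Ce^{-cR^2t}+Ct_Re^{-cR^2},\qquad C_0/R\le t\le1 .$$
Since $\tau\le\sqrt R$, it follows that $\mathbb Ee^{pR\tau}$ stays bounded for every $p$. Also $\mathbb P(\tau>C_0/R)\to0$.

On the support, $|\ell|\le CR$, so the first factor of $\Lambda_{t_R}$ is at most $e^{CR\tau}$. The martingale defining $\mathcal E$ has quadratic variation at most $C\tau$. Thus $\Lambda_{t_R}$ is bounded in every $L^p$, and $\mathcal E_{t_R}\to1$ in probability.

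Uniformly for $t\le C_0$, we have $Y_{t/R}\to z_0+tN\omega_0$ and $\ell(Y_{t/R})/R\to\omega_0$. Therefore $\Lambda_{t_R}\to e^{-H(z_0,\omega_0)}$ in probability, and hence in $L^3$. This proves (9). ∎

### A.5 Proof of Theorem 1

Necessity is Proposition 2. For sufficiency, suppose that the model is not a gradient system, and let
$$\Omega=\{\omega\ne0:T(\cdot,\omega)\not\equiv0\}.$$
This set is open. It is nonempty by the standard description of the kernel of the ray transform (Sharafutdinov, 1994), which we recall. If $T\equiv0$, the Fourier slice theorem gives $\omega\cdot\hat\varphi(k)=0$ whenever $\omega\perp N^\top k$. Then $\hat\varphi(k)$ is a multiple of $N^\top k$ for $k\neq 0$. So $N^{-\top}\varphi$ is curl-free, and the model is a gradient system.

We use two elementary facts.

- **(F1)** The function $T(\cdot,\omega)$ is invariant along $N\omega$ and is supported in a cylinder with that axis. So if $\omega\in\Omega$ and $v\cdot\nabla T(\cdot,\omega)\equiv0$, then $v$ is a multiple of $N\omega$.
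- **(F2)** For fixed $(z,\omega)$ and all large $L$, we have $H=T$ near $(z-LN\omega,\omega)$.

Now fix a competitor.

**Step 1: $\tilde u=u$.** Let $|z|\to\infty$ in the equation of Proposition 1. By (R3), for each $s$ near $0$,
$$s\cdot\tilde Ds+(\tilde\chi(s)-\tilde\varphi(z))\cdot s-\operatorname{div}\tilde\varphi(z)\to0.$$
Taking $s=0$ gives $\operatorname{div}\tilde\varphi\to0$. It follows that $\tilde\varphi$ has a limit at infinity.

Move this constant into $\tilde U$, and apply Proposition 1 to the resulting competitor. By (R3) for both models, $r\equiv1$. Hence $\tilde u=u$ for all $s$, and $u$ satisfies (3) with both sets of coefficients.

**Step 2: the noise and the nonlinearity.** Put $u_R(z,\omega)=u(z,R\omega)$. Dividing the competitor's version of (3) by $R$ gives
$$R^{-1}\tilde D:\nabla^2u_R+\tilde N\omega\cdot\nabla u_R-(R^{-1}\nabla+\omega)\cdot\big(\tilde\varphi u_R+R^{-1}\tilde M\nabla_\omega u_R\big)=0.$$
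By Lemma 2, we may pass to the limit in distributions on $\{\omega\ne0\}$. We obtain
$$-\tilde N\omega\cdot\nabla H(z,\omega)=\omega\cdot\tilde\varphi(z).\tag{10}$$
Evaluate (10) at $z-LN\omega$, and let $L\to\infty$. By (F2) and the decay of $\tilde\varphi$, we get $\tilde N\omega\cdot\nabla T=0$.

By (F1), every $\omega$ in the open set $\Omega$ is an eigenvector of $N^{-1}\tilde N$. Hence $\tilde N=cN$. Taking symmetric parts gives $\tilde D=cD$, so $c>0$. Rescale the competitor's time so that $c=1$; this does not change $\tilde u$. Since $-N\omega\cdot\nabla H=\omega\cdot\varphi$, equation (10) gives $\tilde\varphi=\varphi$.

**Step 3: the linear part, up to a multiple of $I$.** Let $\Delta=\tilde M-M$. Subtracting the two versions of (3) gives
$$\mathcal D\cdot\Delta\nabla_su=0.\tag{11}$$
In terms of $u_R$, this reads $(R^{-1}\nabla+\omega)\cdot\Delta\nabla_\omega u_R=0$. In the limit, $v\cdot\nabla_\omega H=0$ with $v=\Delta^\top\omega$.

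Differentiate the identity $T(z-LN\omega,\omega)=T(z,\omega)$ with respect to $\omega$ in the direction $v$:
$$-L\,Nv\cdot\nabla T(z,\omega)+v\cdot(\nabla_\omega T)(z-LN\omega,\omega)=v\cdot\nabla_\omega T(z,\omega).$$
By (F2), the second term vanishes for all large $L$. The right side does not depend on $L$, so $Nv\cdot\nabla T=0$. By (F1), every $\omega\in\Omega$ is an eigenvector of $\Delta^\top$. Hence $\Delta=c'I$.

**Step 4: $c'=0$.** Otherwise, (11) gives $(\nabla+s)\cdot\nabla_su=0$. Convolve $u$ in $z$ with a Schwartz function whose Fourier transform has compact support. Expand the result as $\sum_mu_m$, with $u_m$ homogeneous of degree $m$ in $s$. Then
$$m\,u_m=-\nabla\cdot\nabla_su_{m+1}.$$
Let $\|u_m\|$ be the sum of the sup-norms of the coefficients of $u_m$. Bernstein's inequality gives $m\|u_m\|\le C(m+1)\|u_{m+1}\|$. Iterating,
$$m\|u_m\|\le C^l(m+l)\|u_{m+l}\|.$$
By (R1) and Cauchy's estimates, the right side tends to $0$ as $l\to\infty$. So $u_m=0$ for $m\ge1$.

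The mollifier was arbitrary, so $u$ does not depend on $s$. By Lemma 2, $H$ does not depend on $\omega$. Then $T(z,\omega)=H(z,\omega)-H(z,-\omega)=0$, a contradiction.

Thus $\tilde M=M$, and the Remark in A.2 completes the proof. ∎

### A.6 Proof of Proposition 3

A pair is determining exactly when some minor of (5), of order equal to the number of unknowns minus $d+1$, is nonzero. For $(\mathcal Z_m,\tau\mathcal S_m)$, this minor is analytic in $\tau$ and nonzero at $\tau=1$. So that pair is determining for all small $\tau>0$.

For such $\tau$, Proposition 1 shows that the coefficients of any competitor solve (5). Hence $(\tilde D,\tilde M)=c(D,M)$, and $\tilde\varphi=c\varphi+a$ on $\mathcal Z_m$. The constants do not depend on $m$, because the sets increase. Density and the Remark in A.2 finish the proof. ∎

### A.7 Proof of Theorem 2

Suppose first that $\mathcal G$ is disconnected. Given $(G,U)$, its components evolve independently. Doubling the speed of one component gives a competitor not allowed by Definition 1.

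Now let $\mathcal G$ be connected. Let $\mathcal Z_m$ consist of the first $m$ points in an enumeration of $\mathbb Q^d$. Take $m$ large enough that the functions $1$ and $e^{\pm ikz_j}$, $1\le j,k\le d$, are linearly independent on $\mathcal Z_m$.

**Step 1: the first-order response.** For the field $\varepsilon\varphi$, write $u=1+\varepsilon u_1+O(\varepsilon^2)$. The term $u_1$ is linear in $\varphi$. Consider a plane wave $\varphi=ae^{\kappa\cdot z}$ with imaginary $\kappa$, and put $\zeta=s+\kappa$.

The first-order term of $\pi_\theta(z)$ has the form $e^{\kappa\cdot\theta}p_1(z-\theta)$, with $\int p_1=0$. Hence $u_1=e^{\kappa\cdot z}F(\zeta)$, where $F$ is entire and $F(0)=0$. Equation (3) gives
$$\zeta\cdot M\nabla F-(\kappa\cdot N\zeta)F=-a\cdot\zeta.$$
Integrating along $\zeta_t=e^{-tM^\top}\zeta$, we obtain
$$F(\zeta)=-\int_0^\infty(a\cdot\zeta_t)\,e^{\kappa\cdot\Sigma(\zeta-\zeta_t)}\,dt.\tag{12}$$
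In particular, $u_1$ is analytic in $(M,D)$ when $\varphi=\varphi^*$.

**Step 2: reduction to first order.** Let $A(\varepsilon)=A_0+\varepsilon A_1+\cdots$ be the matrix of (5) for $\varepsilon\varphi^*$ on $\mathcal Z_m\times\mathcal S$. The matrix $A_0$ does not depend on $(M,D)$. Put
$$\mathcal W=\{v\in\ker A_0:\ A_1v\in\operatorname{range}A_0\}.$$
Every limit of unit vectors in $\ker A(\varepsilon)$, as $\varepsilon\to0$ through nonzero values, lies in $\mathcal W$. Applying this to orthonormal frames shows that, if $\dim\mathcal W\le d+1$, the pair is determining for all small $\varepsilon\ne0$.

The inequality $\dim\mathcal W\le d+1$ says that some minor of the map $\ker A_0\to\operatorname{coker}A_0$ induced by $A_1$ is nonzero. This minor is analytic in $(M,D)$. The admissible pairs respecting $\mathcal G$ form a connected open set, since stable matrices are star-shaped about $I$. So it suffices to verify the inequality at one pair.

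**Step 3: one pair.** Take $M=I$, and choose an admissible $D$ with $D_{jk}\ne0$ for every edge $j\leftrightarrow k$. Then $\Sigma=D$. Put $\sigma_j=De_j$.

Let $\mathcal P$ be the finite-dimensional space spanned by the functions $P(s)e^{\lambda\sigma_j\cdot s}$, where $P$ is a polynomial of degree at most $5$ and $\lambda\in\{0,\pm i,\dots,\pm di\}$. Choose a finite set $\mathcal S\ni0$, in a small neighborhood of $0$ in $i\mathbb R^d$, on which no nonzero element of $\mathcal P$ vanishes identically.

Let $v\in\mathcal W$. The equation $A_0v=0$ reads
$$s\cdot D's+(\chi'(s)-\varphi'(z))\cdot s-\delta'(z)=0.$$
So $\delta'=0$, and $\varphi'$ is a constant $a$. The vector $n(s)=2D's+\chi'(s)-a$ satisfies $s\cdot n(s)=s\cdot D's$, and
$$A_1v=D':\nabla^2u_1+n\cdot\nabla u_1-\mathcal D\cdot M'\nabla_su_1 .$$
Each element of $\operatorname{range}A_0$ is a function of $s$ alone plus a function that is affine in $s$ for each $z$. Hence the coefficient of each nonconstant exponential in $A_1v$ is affine in $s$ on $\mathcal S$.

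Fix $j,k$ with $j=k$ or $j\to k$, and let $\lambda=\pm ik$. For the wave $e_ke^{\lambda z_j}$, formula (12) gives
$$F=-\zeta_k\,\frac{e^{\lambda h}-1}{\lambda h},\qquad\zeta=s+\lambda e_j,\qquad h=\sigma_j\cdot\zeta.$$
The corresponding coefficient in $A_1v$ is proportional to $(\lambda^2D'_{jj}+\lambda n_j)F-\zeta\cdot M'\nabla F$. Multiplying by $-\lambda h^2$, we find that on $\mathcal S$
$$\{(\lambda\nu_j(s)+\lambda^2c_j)\,\zeta_kh+B(\zeta)\}\,(e^{\lambda h}-1)=P_\lambda(s).\tag{13}$$
Here $P_\lambda$ is a polynomial of degree at most $3$, and
$$\nu=n-DM'^\top s,\qquad c_j=(D'-DM'^\top)_{jj},$$
$$B(\zeta)=(e_k\cdot\zeta)(M'\sigma_j\cdot\zeta)-(M'e_k\cdot\zeta)(\sigma_j\cdot\zeta).$$

*The terms with $k=j$ determine $n$.* Put $\lambda=ij$, and use subscripts $\pm$ for the two waves $\pm\lambda$. Let
$$q_\pm=(s_j\pm\lambda)(\sigma_j\cdot s\pm\lambda D_{jj}),\qquad Y_\pm=\alpha y^{\pm1}-1,$$
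where $y=e^{\lambda\sigma_j\cdot s}$ and $\alpha=e^{\lambda^2D_{jj}}\in(0,1)$. Eliminating $\nu_j$ between the two equations (13) gives
$$QY_+Y_-=q_-P_+Y_-+q_+P_-Y_+,\qquad Q=2\lambda^2c_jq_+q_-+B_+q_-+B_-q_+ .$$
Both sides lie in $\mathcal P$, so the identity holds for all $s$. The functions $1,y,y^{-1}$ are linearly independent over polynomials, so it also holds with $y$ as an indeterminate. Setting $y=1/\alpha$ and then $y=\alpha$ gives $P_+=P_-=0$. Hence $Q=0$.

The polynomials $q_+$ and $q_-$ are coprime, because both factors of $q_+$ vanish at $s=-\lambda e_j$ and neither factor of $q_-$ does. So $q_+$ divides $B_+$, which means that $B(\zeta)=\beta\,\zeta_j(\sigma_j\cdot\zeta)$ for a constant $\beta$. Now $Q=0$ gives $\lambda^2c_j+\beta=0$, and (13) reduces to $\lambda\nu_jq_+Y_+=0$.

Since $q_+Y_+\ne0$ near $s=0$, we conclude that $n(s)=DM'^\top s$ on $\mathcal S$. From $s\cdot n=s\cdot D's$, the matrix $D'$ is the symmetric part of $DM'^\top$. In particular, every $c_j$ is zero.

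*The remaining equations determine $M'$.* For all the pairs $(j,k)$, equation (13) now reads $B\,(e^{\lambda h}-1)=P_\lambda$. This is an identity in $\mathcal P$, so $B=0$. If $e_k$ and $\sigma_j$ are not parallel, unique factorization shows that they are eigenvectors of $M'$ with the same eigenvalue.

This applies to every edge $j\to k$, because $D_{jj}\ne0$. It applies to the pair $(j,j)$ whenever $j$ has a bidirected edge. If $j$ has none, then $\sigma_j$ is parallel to $e_j$, and $j$ lies on a directed edge. So for every $j$, both $e_j$ and $\sigma_j$ are eigenvectors with a common eigenvalue $\mu_j$.

We have $\mu_j=\mu_k$ along directed edges. Along a bidirected edge, the $k$th coordinate of $M'\sigma_j=\mu_j\sigma_j$ gives the same conclusion. By connectivity, $M'=cI$. Thus $v$ is determined by $(c,a)$, and $\dim\mathcal W\le d+1$.

**Step 4: genericity.** There are countably many $m$. So for almost every $(M,D)$ and all large $m$, the pair $(\mathcal Z_m,\mathcal S)$ is determining for some multiple of $\varphi^*$.

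By (R2), the corresponding minor is a nonzero analytic function on every finite-dimensional subspace containing $\varphi^*$. Its zero set there is null, and a union over $m$ proves claim 2.

The minor is also continuous on $\Phi_{\mathcal G}$. Considering $\operatorname{span}(\varphi_0,\varphi^*)$ for arbitrary $\varphi_0$ shows that it is nonzero on an open dense set. Intersecting over $m$ proves claim 1. ∎

### A.8 Proof of Theorem 3

By (6) and $\mathbb E|U|<\infty$, the entries of $\hat B$ are integrable. Their expectations are the integrals in (4). So the true parameter lies in the kernel of $\mathbb E\hat B$.

Choose $m$ so large that every field in the complex span of $\mathcal F$ that is constant on $\mathcal Z_m$ is zero. As in A.6, choose a determining set $\mathcal S$ so close to $0$ that $\lambda(s)=\mathbb Ee^{-s\cdot V}$ does not vanish on it. Use the frequencies defined by $i\xi=\Pi^\top s$, $s\in\mathcal S$.

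Suppose that $(D',b',\Gamma',\eta')$ solves (4) at these frequencies for every $w$. Integrate by parts in $z$, and use (7) and its derivative in $\xi$. This gives (5) with
$$M'=\Gamma'\Pi^{-1},\qquad\varphi'=b'+M'z,\qquad\delta'=\operatorname{div}\varphi',\qquad\chi'=-\eta'-M'\Big(\Sigma s+\frac{\nabla\lambda}{\lambda}\Big).$$
So $(D',\Gamma')=c(D,\Gamma)$, and $b'-cb$ is constant on $\mathcal Z_m$. Hence $b'=cb$, and then $\eta'=c\eta$. The space of unknowns is finite-dimensional, so finitely many $w$ already give this one-dimensional kernel.

By the strong law, $\hat B\to\mathbb E\hat B$. The normalized least singular vector is a locally Lipschitz function of the matrix near one with a one-dimensional kernel. This proves consistency. The stated integral condition gives finite variances, so $\hat B-\mathbb E\hat B=O_P(n^{-1/2})$, and the rate follows. ∎

### A.9 Proof of Proposition 4

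In the $J$th model, write $\Theta_J=\sum_{j\le J}\Pi_j^{(J)}G_j+V_J$ for the individual's value of $\theta$. Adjoin the remaining coordinates of $G$ independently.

The Lyapunov function of A.1 bounds $\mathbb E|Z-\Theta_J|^2$ uniformly in $J$. The law of $Z$ is fixed, so $(G,\Theta_J,Z)$ is tight. Pass to a subsequence along which it converges in law to $(G,\Theta,Z)$, and along which $(M_J,D_J,\varphi_J)$ converges to the given limit point $(\tilde M,\tilde D,\tilde\varphi)$. The pair $(G,Z)$ has the true law.

The weak stationarity equations, tested against compactly supported functions, pass to the limit. A probability measure that annihilates the generator of a well-posed martingale problem is stationary (Ethier and Kurtz, 1986, Theorem 4.9.17). Hence $Z$ has density $\tilde\pi_\Theta$ given $(G,\Theta)$.

The symmetrizations of independent summands of a tight family are tight. So each sequence $\Pi_j^{(J)}$ is bounded, and we may assume that $\Pi_j^{(J)}\to\tilde\Pi_j$. For every $l$, the variable $\Theta-\sum_{j\le l}\tilde\Pi_jG_j$ is then independent of $(G_1,\dots,G_l)$.

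By the same symmetrization argument, the $\tilde\Pi_j$ are bounded and the symmetrized partial sums are tight. Lindeberg's theorem then forces $\sum_j|\tilde\Pi_j|^2<\infty$. Thus $\tilde V=\Theta-\tilde\Pi G$ is well defined and independent of $G$. The limit is a competitor, and identifiability gives the claim. ∎
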